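\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[left=3.2cm, right=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Num}{\operatorname{Num}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{Brill-Noether Theory for Curves on Enriques Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a general curve in a sufficiently positive linear system on an unnodal Enriques surface. We determine all $r \geq 2$ and $d \leq g-1$ for which $C$ has a linear series of rank $r$ and degree $d$. The case $r=1$ is a theorem of Knutsen and Lopez. Apart from one exceptional family in rank 3, the answer is accounted for by restrictions of line bundles on the surface. We also compute the dimension of $W^r_d(C)$ whenever $g-d+r$ is at least a fixed, arbitrarily small fraction of the genus.
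\end{abstract}

\maketitle

\section{Introduction}

\subsection{Linear Series on Curves on Enriques Surfaces}

For a smooth complex curve $C$ of genus $g$, the \emph{Brill-Noether variety} is
\[
W^r_d(C) := \{ A \in \Pic^d(C) \mid h^0(A) \geq r+1 \}.
\]
By Serre duality, it is enough to study these varieties for $d \leq g-1$. The nonempty ones have been identified for several kinds of special curves. These include smooth plane curves, by a theorem of Max Noether (see \cite{Hartshorne}), general curves of given gonality \cite{Pflueger, JR}, and curves in the primitive class of a general K3 or abelian surface \cite{Lazarsfeld, BL}.

This paper concerns curves on an Enriques surface $S$. We assume throughout that $S$ is \emph{unnodal}, meaning that it contains no smooth rational curve, as is true of a general Enriques surface. The positivity of an ample line bundle $L$ on $S$ is measured by
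\[
\phi(L) := \min \{ L \cdot F \mid F>0, \ F^2 = 0 \}.
\]
For example, $L$ is $k$-very ample if and only if $\phi(L) \geq k+2$ \cite{Knutsen, Szemberg}. Curves in $|L|$ have genus $g = \frac12 L^2+1$. Knutsen and Lopez \cite{KL} showed that, when $\phi(L) \geq 2$, the general one has gonality
\[
\min \Big\{ 2\phi(L), \ \mu(L), \ \Big\lfloor \frac{L^2}{4} \Big\rfloor + 2 \Big\},
\]
where $\mu(L)$ is the minimum of $B \cdot L-2$ over effective $B \not\equiv L$ with $B^2=4$ and $\phi(B)=2$. Rasmussen and Zhou \cite{RZ} went on to study the dimension of $W^1_d(C)$ for small $d$. To our knowledge, the corresponding questions in arbitrary rank have remained open.

Our answer uses two sources of linear series. One may restrict a line bundle from $S$ to $C$ and then add or subtract points. One may also project from a double point of the image of $C$ under a bielliptic map.

\begin{definition}
\label{Def:Admissible}
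A line bundle $M$ on $S$ is \emph{admissible} for $(r,d)$ if
\[
M \cdot L < L^2, \qquad h^0(M) \geq r+1, \qquad \text{and} \qquad d \geq M \cdot L - h^0(M) + r+1 .
\]
The pair $(r,d)$ is \emph{exceptional} if $r=3$ and $d = 2B \cdot L - 2$ for an effective divisor $B$ with $B^2=2$.
\end{definition}

Our main result is that these account for all ranks and degrees that occur.

\begin{theorem}
\label{Thm:Existence}
There is an absolute constant $\phi_0$ with the following property. Let $L$ be an ample line bundle on an unnodal Enriques surface with $\phi(L) \geq \phi_0$, and let $C \in |L|$ be general. For $r \geq 2$ and $d \leq g-1$, the variety $W^r_d(C)$ is nonempty if and only if some line bundle is admissible for $(r,d)$, or $(r,d)$ is exceptional.
\end{theorem}

Since $h^0(M) = \frac12 M^2+1$ for effective $M$ of positive square, the criterion is a finite computation in the Enriques lattice. For instance, if $L = nB$ with $B^2=2$ and $n \geq \phi_0$, then for $r \geq 2$ and $d \leq n^2$ we find in Corollary~\ref{Cor:Example} that
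\begin{equation}
\label{eq:example}
W^r_d(C) \neq \emptyset \iff d \geq \left\{ \begin{array}{ll}
mn - \lfloor m^2/4 \rfloor + r, \text{ where } m = \lceil 2\sqrt{r} \rceil, &\text{if } r \neq 3 \\
4n-2 &\text{if } r=3.
\end{array} \right.
\end{equation}

\subsection{Techniques and Further Results}

We deduce Theorem~\ref{Thm:Existence} from a formula for the dimension. Set
\[
\rho_M(r,d) := d - M \cdot L + 2 \big( h^0(M) - r - 1 \big).
\]

\begin{theorem}
\label{Thm:Dimension}
For every $\epsilon>0$ there is a constant $\phi_\epsilon$ with the following property. Let $L$ be an ample line bundle on an unnodal Enriques surface with $\phi(L) \geq \phi_\epsilon$, and let $C \in |L|$ be general. Suppose that $r \geq 2$, $d \leq g-1$, and $g-d+r \geq \epsilon g$. If some line bundle is admissible for $(r,d)$, then
\[
\dim W^r_d(C) = \max \{ \rho_M(r,d) \mid M \text{ is admissible for } (r,d) \}.
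\]
If none is, then $W^r_d(C)$ is finite and nonempty when $(r,d)$ is exceptional, and empty otherwise.
\end{theorem}

We do not compute the constants, and we do not determine the dimension when $g-d+r<\epsilon g$. In that range one expects the classical Brill-Noether number, and its analogue from \cite{Pflueger}, to enter the formula.

The proof uses Lazarsfeld-Mukai bundles \cite{Lazarsfeld}. The idea that a destabilizing subsheaf lifts a linear series to the surface comes from \cite{GL, DM}, and parameter counts for unstable bundles appear in \cite{AF, LC, RZ}. Those counts are in rank 2 or 3, whereas our ranks may grow linearly with $g$. In Section~\ref{Sec:LM}, we cut the Harder-Narasimhan filtration at a gap in its slopes and treat everything below the gap as a single sheaf. The resulting estimate shows that, in a large enough family, the first step of the filtration is a line bundle nearly proportional to $L$.

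The linear series are then projections of a complete linear system on $S$ from finite subschemes. In Section~\ref{Sec:Subschemes}, we study these subschemes by Reider's method \cite{Reider, BS}. Section~\ref{Sec:Proof} shows that, outside of the exceptional case, such a projection never does better than some other line bundle on $S$.

\section{Preliminaries}

\subsection{Divisors on Unnodal Enriques Surfaces}

We write line bundles additively and let $K$ be the canonical bundle of $S$. The following facts can be found in \cite{CD}.

\begin{enumerate}
\item[(E1)] A numerically nontrivial line bundle is effective if and only if it lies in the closure of the positive cone. Thus every effective divisor $D$ is nef. If $D^2>0$, then $D$ is ample, $h^0(D) = \frac12 D^2+1$, and $h^1(D)=h^1(-D)=0$.
\item[(E2)] If $D>0$ and $D^2=0$, then $D \equiv mF$ for a \emph{half-fiber} $F$, and $h^0(D) \leq \lfloor m/2 \rfloor+1$. A half-fiber is an integral curve of arithmetic genus 1 with $\cO_F(F) \cong K|_F$, and $F+K$ is the class of another half-fiber.
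\item[(E3)] If $M$ is ample, then $\phi(M)^2 \leq M^2$. If $\phi(M) \geq 3$, then $M$ is very ample.
\item[(E4)] If $B>0$ and $B^2=2$, then $|2B|$ defines a finite morphism $\psi_B \colon S \to \Sigma_B \subset \PP^4$ of degree 2 onto an anticanonically embedded quartic del Pezzo surface with four nodes. This is the \emph{bielliptic map}.
\end{enumerate}

\begin{lemma}
\label{Lem:Basic}
Let $M$ be ample and let $D>0$.
\begin{enumerate}
\item We have $D \cdot M \geq \phi(M)$. If $D^2>0$, then $D \cdot M \geq 2\phi(M)$.
\item We have $2h^0(D) \leq (D \cdot M)^2/M^2 + (D \cdot M)/\phi(M) + 2$.
\item If $N \cdot M = tM^2$ and $N^2 = (t^2-\delta^2)M^2$ with $\delta \geq 0$, then $|N \cdot D - tM \cdot D| \leq \delta M \cdot D$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $D^2>0$ and $F$ is a half-fiber with $D \cdot F = \phi(D)$, then $(D-F)^2 \geq 0$ by (E3), so $D-F>0$. By induction, $D$ is numerically a sum of at least two half-fibers, which gives (1). Part (2) follows from (E1), (E2), and the Hodge index theorem. Part (3) is the Cauchy-Schwarz inequality for the projections of $N$ and $D$ to the negative definite space $M^\perp$, combined with $D^2 \geq 0$.
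\end{proof}

\subsection{The Enriques Lattice}

The lattice $\Num(S)$ is the even unimodular lattice $E_{10}$. A chamber of its Weyl group is spanned by an integral basis $\omega_1, \ldots, \omega_{10}$, dual to a basis of simple roots, and these chambers cover the positive cone \cite[Chapter~II]{CD}. The $\omega_i$ are effective, and their products are bounded by an absolute constant.

\begin{lemma}
\label{Lem:Rounding}
There is an absolute constant $\kappa$ such that, for every ample $L$ and every $0<\theta<1$, there is an ample $M$ with
\[
h^0(M) \geq \theta^2(g-1) \qquad \text{and} \qquad M \cdot L \leq \Big( \theta + \frac{\kappa}{\phi(L)} \Big) L^2 .
\]
\end{lemma}

\begin{proof}
Write $L \equiv \sum l_i \omega_i$ with $l_i \geq 0$, and let $M \equiv \sum \lceil \theta l_i \rceil \omega_i$. Then $M^2 \geq \theta^2L^2$, and $M \cdot L - \theta L^2 \leq \sum \omega_i \cdot L \leq \kappa \sum l_i$ for an absolute constant $\kappa$. Finally, $L^2 = \sum l_i \, \omega_i \cdot L \geq \phi(L) \sum l_i$.
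\end{proof}

\begin{lemma}
\label{Lem:Fano}
Let $L$ and $B$ be ample, with $B^2=4$ and $\phi(B)=2$. There is an ample $H$ with $H^2=10$ and $H \cdot L \leq \frac74 B \cdot L$.
\end{lemma}

\begin{proof}
Such classes $B$ form a single orbit under isometries. Explicitly, $B \equiv H_0-F_{10}$, where $F_1, \ldots, F_{10}$ are half-fibers with $F_i \cdot F_j=1$ for $i \neq j$ and $3H_0 \equiv \sum F_i$ \cite[Chapter~II]{CD}. Here $H_0^2=10$ and $H_0 \cdot B=7$. The nine classes $F_1-F_2, \ldots, F_8-F_9$, and $H_0-F_1-F_2-F_{10}$ are independent, have square $-2$, and are orthogonal to $B$. The reflections in them generate a finite group whose fixed space is spanned by $B$. The average of the orbit of $H_0$ is therefore $\frac74 B$, and some member of this orbit has the required property.
\end{proof}

\subsection{Sheaves on Enriques Surfaces}

For a sheaf $G$ on $S$, define $\sigma(G) := 2\chi(G) - \rk G$. This is additive in exact sequences, and $\sigma(N)=N^2+1$ for a line bundle $N$. The Riemann-Roch formula reads
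\[
\chi(G,G') = \tfrac12 \big( \sigma(G) \rk G' + \sigma(G') \rk G \big) - c_1(G) \cdot c_1(G').
\]
Stability always means slope stability. If $G$ is semistable, then $\ext^2(G,G) = \hom(G,G \otimes K) \leq (\rk G)^2$. If $G$ is stable, then $\hom(G,G)=1$ and $\hom(G,G \otimes K) \leq 1$, so
\begin{equation}
\label{eq:stable}
\chi(G,G) = \sigma(G) \rk G - c_1(G)^2 \leq 2 .
\end{equation}

\begin{lemma}
\label{Lem:Bogomolov}
Let $G$ be $L$-semistable of rank $n$, with $c_1(G) \cdot L = tL^2>0$. Then
\[
\frac{\sigma(G)}{L^2} \leq \frac{t^2}{n} + \frac{2t}{\phi(L)} .
\]
\end{lemma}

\begin{proof}
Both sides are additive for sheaves of a fixed slope, so we may assume that $G$ is stable. If $c_1(G)^2<0$, then $c_1(G)^2 \leq -2$, and $\sigma(G) \leq 0$ by \eqref{eq:stable}. Otherwise $c_1(G)$ is effective, so $tL^2 \geq \phi(L)$. Now apply \eqref{eq:stable} and the inequality $c_1(G)^2 \leq t^2L^2$.
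\end{proof}

\section{Linear Series Coming from the Surface}

From here on, $L$ is ample with $\phi(L) \geq 4$, and we abbreviate $\phi = \phi(L)$ and $\lambda = L^2 = 2g-2$. We pass freely between the pair $(r,d)$ and its \emph{type} $(a,b) = (r+1, g-d+r)$. The hypotheses $r \geq 2$ and $d \leq g-1$ become $3 \leq a \leq b$. For a line bundle $M$ with $M \cdot L<\lambda$, put
\[
\alpha(M) := h^0(M), \qquad \beta(M) := h^0(M)+g-1-M \cdot L .
\]
Then $M$ is admissible if and only if $\alpha(M) \geq a$ and $\beta(M) \geq b$, and
\[
\rho_M = (\alpha(M)-a) + (\beta(M)-b).
\]
If $F$ is a half-fiber and both $M$ and $M-kF$ are ample, then
\begin{equation}
\label{eq:shift}
\alpha(M-kF) = \alpha(M) - k M \cdot F, \qquad \beta(M-kF) = \beta(M) + k (L-M) \cdot F .
\end{equation}
Note also that the bundle in Lemma~\ref{Lem:Rounding} satisfies
\begin{equation}
\label{eq:rounding}
\alpha(M) \geq \theta^2(g-1), \qquad \beta(M) \geq \big( (1-\theta)^2 - 2\kappa/\phi \big)(g-1).
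\end{equation}

\subsection{Constructing Linear Series}

\begin{proposition}
\label{Prop:Lower}
Let $C \in |L|$ be general and $d \leq g-1$. If $M$ is admissible for $(r,d)$, then $\dim W^r_d(C) \geq \rho_M(r,d) \geq 0$. If $(r,d)$ is exceptional, then $W^r_d(C) \neq \emptyset$.
\end{proposition}

\begin{proof}
When $M \cdot L<\lambda$, the space $H^0(M)$ injects into $H^0(M|_C)$. If $M$ is admissible, $W^r_d(C)$ therefore contains $M|_C-Z+Z'$ for all effective $Z$ and $Z'$ of degrees $\alpha(M)-a$ and $\beta(M)-b$. These classes fill a variety of dimension $\min\{g,\rho_M\}$, and $W^r_d(C)$ has dimension less than $g$.

Now let $d = 2B \cdot L-2 \leq g-1$ with $B^2=2$, so that $2B \cdot L<\lambda$. It is enough to show that $\psi_B$ does not embed $C$, since then a divisor $Z$ of degree 2 has $h^0(2B|_C-Z) \geq 4$. The image $\overline{C}$ avoids the nodes of $\Sigma_B$. If it were isomorphic to $C$, adjunction would give $\lambda = \overline{C}^2 - 2B \cdot L$. Writing $\iota$ for the covering involution, we would also have $2\overline{C}^2 = (C+\iota C)^2 \geq 4\lambda$ by the Hodge index theorem. Together these give $2B \cdot L \geq \lambda$, a contradiction.
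\end{proof}

\subsection{Reduction to Primitive Linear Series}

A line bundle $A$ on $C$ is \emph{primitive} if $A$ and $K_C-A$ are base point free.

\begin{definition}
A \emph{primitive family} of type $(a,b)$ is an irreducible locally closed subvariety $\cW$ of the relative Picard scheme of the smooth curves in $|L|$, dominating $|L|$, whose points are pairs $(C,A)$ with $A$ primitive, $h^0(A)=a$, and $h^1(A)=b$. Its \emph{relative dimension} is $w := \dim \cW - \dim |L|$.
\end{definition}

We will replace $\cW$ with a dense open subset without comment. Sections~\ref{Sec:LM} to~\ref{Sec:Proof} are devoted to the next statement.

\begin{theorem}
\label{Thm:Primitive}
Fix $\epsilon>0$ and let $\phi$ be sufficiently large in terms of $\epsilon$. Let $\cW$ be a primitive family of type $(a,b)$, with $3 \leq a \leq b$ and $b \geq \epsilon g$. Then either $w \leq \rho_M$ for some admissible $M$, or the type is exceptional and $w=0$.
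\end{theorem}

\begin{proof}[Proof of Theorem~\ref{Thm:Dimension}]
Let $A \in W^r_d(C)$. Removing a base point of $A$ raises $h^1$ by one and preserves $h^0$. Adding a base point of $K_C-A$ does the opposite. By Clifford's theorem, finitely many such steps lead to a primitive bundle, of some type $(a_1,b_1)$ with $a_1 \geq a$ and $b_1 \geq b$. The number of steps is at most $(a_1-a)+(b_1-b)$. If $a_1>b_1$, we pass to the Serre dual, which preserves these inequalities because $a \leq b$. Hence, if $W^r_d(C)$ is nonempty for general $C$, there is a primitive family of type $(a_1,b_1)$ with $a_1 \leq b_1$ and
\[
\dim W^r_d(C) \leq w + (a_1-a) + (b_1-b).
\]

Apply Theorem~\ref{Thm:Primitive} to this family. In the first case, the bundle $M$ is also admissible for $(a,b)$, and the right side is at most $\rho_M(r,d)$. In the second case, $w=0$, $a_1=4=\alpha(2B)-1$, and $b_1=\beta(2B)+1$. If $b<b_1$, then $2B$ is admissible and the right side equals $\rho_{2B}(r,d)$. If $b=b_1$ and $a=3$, choose a half-fiber $F$ with $B \cdot F=1$. By \eqref{eq:shift}, $2B-F$ is admissible and $\rho_{2B-F} = L \cdot F-3 \geq 1$. In the remaining case, $(r,d)$ is exceptional and $W^r_d(C)$ is finite. Proposition~\ref{Prop:Lower} supplies the opposite inequalities.
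\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Existence}]
If $b \geq g/5$, use Theorem~\ref{Thm:Dimension}. If $a \leq b<g/5$ and $\phi$ is large, then \eqref{eq:rounding} with $\theta=\frac12$ provides an admissible bundle, and $W^r_d(C)$ is nonempty by Proposition~\ref{Prop:Lower}.
\end{proof}

\begin{corollary}
\label{Cor:Example}
If $L=nB$ with $B>0$, $B^2=2$, and $n \geq \phi_0$, then \eqref{eq:example} holds for $r \geq 2$ and $d \leq n^2$.
\end{corollary}

\begin{proof}
We have $B \equiv F_1+F_2$ with $F_1 \cdot F_2=1$, and $\phi(L)=n$. By the Hodge index theorem, a bundle with $M \cdot B=m$ has at most $\lfloor m^2/4 \rfloor+1$ sections. This bound is attained by $\lceil m/2 \rceil F_1+\lfloor m/2 \rfloor F_2$. Since $mn-\lfloor m^2/4 \rfloor$ is nondecreasing for $m \leq 2n$, the best choice is the least $m$ with $\lfloor m^2/4 \rfloor \geq r$. For $r=3$ this gives degree $4n-1$, and the least exceptional degree is $4n-2$.
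\end{proof}

\section{Lazarsfeld-Mukai Bundles}
\label{Sec:LM}

\subsection{The Bundle and Its Quotients}

Let $\cW$ be a primitive family of type $(a,b)$. We may assume that $a' := h^0(A+K|_C)$ and $b' := h^1(A+K|_C)$ are constant on $\cW$. Put $\Delta := a-a' = b-b'$. Since $K|_C$ is a difference of two effective divisors of degree $\phi$, we have
\[
|\Delta| \leq \phi \leq \lambda/\phi .
\]
Let $E$ be the dual of the kernel of the evaluation map
\[
\big( H^0(A) \otimes \cO_S \big) \oplus \big( H^0(A+K|_C) \otimes K \big) \longrightarrow A .
\]
It is a vector bundle of rank $a+a'$, and there is an exact sequence
\begin{equation}
\label{eq:LM}
0 \to \cO_S^{a} \oplus K^{a'} \to E \to L|_C - A \to 0 .
\end{equation}
The evaluation map is bijective on global sections, before and after twisting by $K$. By Serre duality, neither $E$ nor $E \otimes K$ has higher cohomology. Thus
\[
h^0(E) = a+b', \qquad h^0(E \otimes K) = a'+b, \qquad \sigma(E) = b+b', \qquad c_1(E) \equiv L .
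\]

Let $\pi \colon X \to S$ be the K3 cover. Since $K_C-A$ is base point free and $H^1(\cO_X)=0$, the bundle $\pi^*E$ is globally generated. It has no nonzero map to $\cO_X$. Both properties pass to quotients.

\begin{lemma}
\label{Lem:Quotient}
Let $Q \neq 0$ be a torsion-free quotient of $E$, with $c_1(Q) \cdot L = u\lambda$. Then $u>0$ and $\rk Q \leq (u^2+u/\phi)\lambda+1$. If the kernel of $E \to Q$ belongs to the Harder-Narasimhan filtration with respect to $L$, then $Q$ and $Q \otimes K$ have no higher cohomology, and $\sigma(Q) \geq 0$.
\end{lemma}

\begin{proof}
Let $q = \rk Q$ and $D = \det Q$. A general map $\cO_X^{q+1} \to \pi^*Q$ is surjective off a finite set, so its kernel is $\pi^*(-D)$. The resulting $q+1$ sections of $\pi^*D$ are independent, since a relation would give a map $\pi^*Q \to \cO_X$. So $q+1 \leq h^0(D)+h^0(D+K)$, and the first statement follows from Lemma~\ref{Lem:Basic}(2).

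In particular, every Harder-Narasimhan factor of $E$ has positive slope, and so has no $H^2$ in either twist. This gives the vanishing. Then $\sigma(Q) = h^0(\pi^*Q)-q \geq 0$.
\end{proof}

The next lemma lets us treat a quotient of large rank without filtering it further.

\begin{lemma}
\label{Lem:Ext}
Let $P$ be a term of rank $n \geq 1$ in the Harder-Narasimhan filtration of $E$, and let $Q=E/P$ have rank $q$. Then
\[
2\ext^2(Q,Q) \leq q\sigma(Q) - q + n\sigma(Q) + \Delta^2 + 3n\phi + 6n^2 .
\]
\end{lemma}

\begin{proof}
We may assume that $Q \neq 0$. The slopes of $P$ are positive, so its map to $L|_C-A$ is nonzero. Hence $\cO_S^a \oplus K^{a'} \to Q$ is surjective off a finite set. Let $V \subseteq H^0(Q)$ and $V' \subseteq H^0(Q \otimes K)$ be the spaces spanned by the components of this map, with dimensions $v \leq a$ and $v' \leq a'$. Let $T = V \oplus V' \subseteq H^0(\pi^*Q)$ and $m = v+v'-q$.

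For general $p \in X$, the space $T_p$ of sections in $T$ that vanish at $p$ has dimension $m$. A nonzero functional on $T$ is nonzero on the general $T_p$, because otherwise it would induce a nonzero map $\pi^*Q \to \cO_X$. In particular, the $T_p$ span $T$ and $m \geq 1$. Since $(a-v)+(a'-v')=n-m$, we also have $m \leq n$ and $|v-v'| \leq |\Delta|+n$.

Consider the natural map
\[
\Hom(Q,Q \otimes K) \to \Hom\big( V, H^0(Q \otimes K)/V' \big) \oplus \Hom\big( V', H^0(Q)/V \big).
\]
As $h^0(Q) = h^0(Q \otimes K) = \frac12(q+\sigma(Q))$, its target has dimension
\[
\tfrac12 (q+m)(\sigma(Q)-m) + \tfrac12 (v-v')^2 .
\]
Its kernel is the odd part $R_1$ of the $\mathbb{Z}/2$-graded algebra $R$ of endomorphisms of $\pi^*Q$ that preserve $T$.

The algebra $R$ acts faithfully on $T$ and preserves each $T_p$. Every composition factor of $T$ therefore has dimension at most $m$, so $T^*$ has a nonzero submodule of dimension at most $m$. Adding its image under the grading involution, we get a graded submodule of dimension at most $2m$. Choose a homogeneous $\ell_1 \neq 0$ in it, and then homogeneous $\ell_2, \ldots, \ell_m \in T^*$ so that the $\ell_i$ restrict to a basis of $T_p^*$ for general $p$. An element $\xi \in R_1$ is determined by the functionals $\ell_i \circ \xi$, and each of these has prescribed parity. Thus
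\[
\dim R_1 \leq 2m + (m-1)\max\{v,v'\} = 2m + \tfrac12 (m-1)(q+m+|v-v'|).
\]
Adding the two bounds gives
\[
2\hom(Q,Q \otimes K) \leq (q+m)(\sigma(Q)-1) + (v-v')^2 + (m-1)|v-v'| + 4m,
\]
which implies the stated inequality.
\end{proof}

\subsection{Counting Parameters}

Let $E_1, E_2, \ldots$ be the Harder-Narasimhan factors of $E$, in order of decreasing slope. We may assume that their ranks $n_i$, their first Chern classes $c_i$, and the numbers $\sigma(E_i)$ are constant on $\cW$.

\begin{proposition}
\label{Prop:Count}
Let $P$ be the term of the filtration with factors $E_1, \ldots, E_j$, where $j \geq 1$, and let $n$, $Q$, and $q$ be as in Lemma~\ref{Lem:Ext}. Then
\[
2w \leq \sum_{i \leq j} \big( c_i^2 - n_i\sigma(E_i) \big) + c_1(Q)^2 - q + n\sigma(Q) + 3n\phi + 10n^2 .
\]
\end{proposition}

\begin{proof}
Give $E$ the filtration with factors $G_1=E_1, \ldots, G_j=E_j$, and $G_{j+1}=Q$. At this point, the stack of filtered sheaves has dimension at most $\ext^1_-(E,E)-\hom_-(E,E)$. Here $\Ext_-$ denotes the filtered Ext groups, which are computed by a spectral sequence from the groups $\Ext^*(G_l,G_i)$ with $i \leq l$ (see \cite{DLP} and \cite[Appendix~2.A]{HL}). For $i<l$, the group $\Ext^2(G_l,G_i) = \Hom(G_i,G_l \otimes K)^*$ vanishes by comparison of slopes. Since $\chi$ is symmetric, the dimension of the stack is at most
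\[
-\tfrac12 \chi(E,E) - \tfrac12 \sum_i \chi(G_i,G_i) + n^2 + \ext^2(Q,Q).
\]

By \eqref{eq:LM}, the pair $(C,A)$ is determined by $E$, an $a$-dimensional subspace of $H^0(E)$, and an $a'$-dimensional subspace of $H^0(E \otimes K)$. These subspaces depend on
\[
ab'+a'b = \tfrac12 \big( (a+a')(b+b') - \Delta^2 \big) = \tfrac12 \big( \chi(E,E)+\lambda-\Delta^2 \big)
\]
parameters. The stack of pairs in $\cW$ has dimension $w+\frac12\lambda-1$. Therefore
\[
2w \leq 2 - \Delta^2 - \sum_i \chi(G_i,G_i) + 2n^2 + 2\ext^2(Q,Q),
\]
and we conclude by Lemma~\ref{Lem:Ext}.
\end{proof}

\subsection{Finding a Line Bundle}

We now consider a sequence of triples $(S,L,\cW)$ with $\phi \to \infty$. We write $o(1)$ for a quantity that tends to zero along the sequence, and we discard finitely many terms whenever convenient. Put
\[
x := \sqrt{2a/\lambda}, \qquad y := \sqrt{2b/\lambda}.
\]
By Clifford's theorem, $x^2+y^2 \leq 1+o(1)$.

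\begin{proposition}
\label{Prop:LineBundle}
Suppose that $y$ is bounded away from zero, that $x \leq y+o(1)$, and that
\begin{equation}
\label{eq:large}
2w/\lambda \geq (1-x)^2 - y^2 - o(1).
\end{equation}
Then $x+y \leq 1+o(1)$ and $(y-x)(1-x-y)=o(1)$. Moreover, there is a line bundle $N$ with
\[
N \cdot L = (y+o(1))\lambda, \qquad N^2 = (y^2+o(1))\lambda,
\]
such that $(L-N)|_C-A$ is effective for general $(C,A) \in \cW$.
\end{proposition}

\begin{proof}
Set $t_i = c_i \cdot L/\lambda$, $\mu_i = t_i/n_i$, and $s_i = \sigma(E_i)/\lambda$. The $t_i$ are positive with sum 1, the $\mu_i$ decrease, and Lemma~\ref{Lem:Bogomolov} says that
\begin{equation}
\label{eq:si}
s_i \leq t_i(\mu_i+2/\phi).
\end{equation}

We first choose where to cut the filtration. Take integers $k \to \infty$ with $k^k=o(\phi)$. For some $\tau \in \{k^{-1}, \ldots, k^{-k}\}$, the sum of those $t_i$ with $\tau/k<\mu_i \leq \tau$ is at most $1/k$. Let $P$ be the term of the filtration whose factors $E_1, \ldots, E_j$ are those with $\mu_i>\tau$, and let $Q=E/P$. The rank of $P$ is $n \leq 1/\tau = o(\phi)$. By \eqref{eq:si}, we have $0 \leq \sigma(Q)/\lambda \leq 2\tau/k+2/\phi$. Hence $(n+1)\sigma(Q)$, $n\phi$, and $n^2$ are all $o(\lambda)$.

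In the rest of the proof, sums run over indices at most $j$, and $t=\sum t_i$. Since $\sigma(E)=2b-\Delta$ and $\rk E=2a-\Delta$, we have
\[
\sum s_i = y^2+o(1), \qquad \rk Q = (x^2+o(1))\lambda .
\]
In particular, $j \geq 1$. Combining these with \eqref{eq:si} and Lemma~\ref{Lem:Quotient}, we obtain
\begin{equation}
\label{eq:range}
x-o(1) \leq y \leq t+o(1), \qquad t \leq 1-x+o(1).
\end{equation}
Proposition~\ref{Prop:Count} and \eqref{eq:large} give
\begin{equation}
\label{eq:count}
(1-x)^2-y^2 \leq \sum c_i^2/\lambda - \sum n_is_i + (1-t)^2 - x^2 + o(1).
\end{equation}

Some $s_i$ may be negative, so we write $s_i=s_i^+-s_i^-$ in terms of positive and negative parts. By Lemma~\ref{Lem:Quotient}, the quotient of $E$ whose first factor is $E_i$ has $\sigma \geq 0$. Using \eqref{eq:si} for the later factors, we find
\[
n_is_i^- \leq t_i \sum_{l>i} t_l + n_i \big( 2/\phi+\sigma(Q)/\lambda \big).
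\]
With $\Pi = \sum_{i<l}t_it_l$, it follows that
\[
\sum n_is_i \geq y^2 + \sum (n_i-1)s_i^+ - \Pi - o(1).
\]
Substitute this in \eqref{eq:count} and use $\sum t_i^2=t^2-2\Pi$. The result is
\[
2(t-x)(1-x-t) + \Pi + \sum (n_i-1)s_i^+ + \sum (t_i^2-c_i^2/\lambda) \leq o(1).
\]
The first term is at least $-o(1)$ by \eqref{eq:range}, and the other three are nonnegative. So all four tend to zero.

Since $t$ is bounded away from zero and $2\Pi \geq t(t-\max t_i)$, some index $i$ has $t_i=t-o(1)$. By \eqref{eq:si}, the other $s_l$ have sum at most $o(1)$, so $s_i \geq y^2-o(1)$. This forces $n_i=1$. Then $E_i$ has the largest slope, so $i=1$. As $E_1$ is saturated of rank one in a vector bundle, it is a line bundle $N$.

Because $\sigma(E/N) \geq 0$, we also have $s_1 \leq y^2+o(1)$. Hence $N^2=(y^2+o(1))\lambda$. The fourth term above now gives $t_1=y+o(1)$, and so $t=y+o(1)$. The claims about $x$ and $y$ follow. Finally, $N$ has no nonzero map to $\cO_S$ or $K$, so by \eqref{eq:LM} it maps nontrivially to $L|_C-A$.
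\end{proof}

\section{Special Subschemes}
\label{Sec:Subschemes}

In this section, $M$ is ample and $C \subset S$ is a smooth curve. A nonzero effective divisor $Y$ on $C$ is \emph{Cayley-Bacharach} if $H^0(\cI_{Y-p}(M))=H^0(\cI_Y(M))$ for all $p \in Y$. Equivalently, $h^1(\cI_{Y-p}(M))<h^1(\cI_Y(M))$ for all $p \in Y$. We use Reider's construction in the following form.

\begin{lemma}
\label{Lem:Reider}
Let $Y$ be Cayley-Bacharach of degree $u$. Then $Y$ is the zero scheme of a section $s$ of a rank 2 bundle $G$ with determinant $M+K$, and $\chi(G,G)=M^2-4u+4$. If $G$ is not $M$-stable, for instance if $4u \leq M^2$, there is an exact sequence
\[
0 \to \cO_S(M+K-D) \to G \to \cI_\zeta(D) \to 0,
\]
where $\zeta$ is finite and $D \supset Y$ is the divisor cut out by the image of $s$. Moreover,
\[
D \cdot M - D^2 + \deg \zeta = u, \qquad 2D \cdot M \leq M^2, \qquad 2D^2 \leq D \cdot M \leq 2u .
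\]
\end{lemma}

\begin{proof}
The bundle exists by the Serre correspondence \cite[Theorem~5.1.1]{HL}. If $4u \leq M^2$, it is not stable by \eqref{eq:stable}. A saturated destabilizing subsheaf gives the sequence, with $2D \cdot M \leq M^2$. This subsheaf is a nontrivial line bundle, so it does not contain the section $s$, whose zero scheme is finite. The equality computes $c_2(G)$, and the last inequalities follow from the Hodge index theorem.
\end{proof}

\subsection{Bounding the Speciality}

\begin{proposition}
\label{Prop:Speciality}
Let $Z$ be Cayley-Bacharach, and suppose that $|\cI_Z(M)|$ is nonempty with no fixed component. Suppose that $Z$ imposes $c \geq 1$ conditions on $|M|$, and put
\[
\Theta := \frac{c^2}{M^2} + \frac{c}{\phi(M)} .
\]
\begin{enumerate}
\item If $100c \geq M^2$, then $\deg Z \leq 10^4\Theta$.
\item If $100c<M^2$, then $h^1(\cI_Z(M)) \leq 100\Theta$, and $Z$ lies on a divisor $D$ with $2D \cdot M \leq M^2$ and $h^0(D) \leq 100\Theta$.
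\end{enumerate}
\end{proposition}

\begin{proof}
Two members of $|\cI_Z(M)|$ meet properly, so $\deg Z \leq M^2$. This proves (1).

Assume that $100c<M^2$, and let $Y \leq Z$ be Cayley-Bacharach of degree at most $5c$. Lemma~\ref{Lem:Reider} gives a divisor $D \supset Y$ with $D \cdot M \leq 10c$. In particular, $M-D$ is ample. Choose $\Gamma \in |\cI_Z(M)|$ meeting $D$ properly. The Koszul resolution
\[
0 \to \cO_S(-D) \to \cO_S \oplus \cO_S(M-D) \to \cI_{D \cap \Gamma}(M) \to 0
\]
shows that
\[
h^1(\cI_Y(M)) \leq h^1(\cI_{D \cap \Gamma}(M)) \leq h^0(D+K).
\]
Let $h$ be the larger of $h^0(D)$ and $h^0(D+K)$. If $D^2>0$, then $h \leq D^2 \leq 100c^2/M^2<c$. If $D \equiv mF$, then $m\phi(M) \leq D \cdot M \leq 5c$ and $h \leq \lfloor m/2 \rfloor+1 \leq m$. In both cases, $h \leq 100\Theta$ and $h<4c$.

If $\deg Z \geq 5c$, then a subdivisor of degree $5c$ has $h^1 \geq 4c$. A minimal subdivisor of it with the same $h^1$ is Cayley-Bacharach, contradicting the previous paragraph. So $\deg Z<5c$, and we may take $Y=Z$.
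\end{proof}

\subsection{Subschemes of Minimal Degree}

The next proposition refines the criterion for $k$-very ampleness in \cite{Knutsen, Szemberg} by describing the subschemes at which it first fails.

\begin{proposition}
\label{Prop:Minimal}
Let $e=\phi(M)$, and let $Y$ be Cayley-Bacharach of degree $u \leq e$. Then $u=e$, and one of the following holds:
\begin{enumerate}
\item $Y$ is a member of $\big| M|_F \big|$ for a half-fiber $F$ with $M \cdot F=e$;
\item $M^2=4$ and $e=2$;
\item $M \equiv 2B$ with $B^2=e \in \{2,4\}$, and $Y=D \cap D'$ for divisors $D \equiv D' \equiv B$ with $D+D' \sim M+K$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $G$ be as in Lemma~\ref{Lem:Reider}, and suppose first that it is stable. By \eqref{eq:stable} and (E3), we have $e^2 \leq M^2 \leq 4u-2$. Hence $u=e$, and either (2) holds or $M^2=4e-2$.

We rule out the latter. In that case $\chi(G,G)=2$, so $G \cong G \otimes K$. For a half-fiber $F$ with $M \cdot F=e$, we compute $\chi(G(-F))=1$. Also $h^2(G(-F))=h^0(G(F-M))=0$ by stability, because $2(M-F) \cdot M \geq M^2$. So both $\cO_S(F)$ and $\cO_S(F+K)$ map nontrivially to $G$. The wedge of the two maps is a section of $M-2F$, which has square $-2$, so it vanishes. Both maps thus factor through one invertible subsheaf $D$ of $G$. Since $D-F$ and $D-F-K$ both have sections, $D-F$ is numerically nontrivial. Then $D \cdot M \geq 2e>\frac12M^2$, contradicting stability.

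Now suppose that $G$ is not stable, and let $D$ and $\zeta$ be as in Lemma~\ref{Lem:Reider}. If $D^2=0$, then $D \cdot M \leq u \leq e$. So $D$ is a half-fiber, $u=e$, and $\zeta$ is empty. Along $D$, the section $s$ lies in $(M+K-D)|_D \cong M|_D$, which gives (1).

If $D^2>0$, then $D \cdot M \geq 2e$ by Lemma~\ref{Lem:Basic}(1). The inequalities
\[
e \geq u \geq D \cdot M-D^2 \geq D \cdot M-(D \cdot M)^2/M^2 \geq \tfrac12 D \cdot M \geq e
\]
are therefore all equalities. Thus $M \equiv 2D$, $D^2=u=e$, and $\zeta$ is empty. By (E3), the even number $e$ is at most 4. The sequence for $G$ splits because $H^1(\cO_S)=H^1(K)=0$, which gives (3).
\end{proof}

\section{The Upper Bound for Primitive Families}
\label{Sec:Proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Primitive}]
Suppose that the theorem fails for some $\epsilon$. Then there is a sequence of counterexamples $(S,L,\cW)$ with $\phi \to \infty$. For each of them,
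\begin{equation}
\label{eq:counter}
w>\rho_{M} \text{ for every admissible } M .
\end{equation}
Passing to a subsequence, we may assume that $x$ and $y$ converge, to $x_0 \leq y_0$. We have $y_0>0$ and $x_0^2 \leq \frac12$.

\smallskip
\emph{Step 1: We have $x_0+y_0=1$.} Apply \eqref{eq:rounding} with $\theta=x$. If $(1-x)^2-y^2 \geq 2\kappa/\phi$, the resulting bundle is admissible, and \eqref{eq:counter} gives
\[
2w/\lambda \geq (1-x)^2-y^2-2\kappa/\phi .
\]
Otherwise this inequality holds because $w \geq 0$. So Proposition~\ref{Prop:LineBundle} applies. It gives an ample line bundle $N$, and shows that either $x_0+y_0=1$ or $0<x_0=y_0<\frac12$.

In the second case, it also applies to the family of Serre duals, giving another ample bundle $N'$. Then $(L-N)|_C-A$ and $A-(N'+K)|_C$ are both effective. Their sum is $D|_C$, where $D=L-N-N'+K$. So $A$ is determined by a subdivisor of a member of a fixed linear system on $C$. Since $H^1(D-L)=0$, we get $w \leq h^0(D|_C) \leq h^0(D)$. By Lemma~\ref{Lem:Basic}(2),
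\[
2w/\lambda \leq (1-2x_0)^2+o(1).
\]
This is incompatible with the lower bound $2w/\lambda \geq 1-2x_0-o(1)$.

\smallskip
\emph{Step 2: The bundle $A$ is a projection.} Since $N$ is ample, restriction identifies $H^0(L-N)$ with $H^0((L-N)|_C)$. So $|A|$ is cut out, up to base points, by a subsystem of $|L-N|$. Remove the fixed divisor of this subsystem, and let $M$ be the class that remains. Then $L-M$ is ample, and there is an effective divisor $Z$ on $C$ such that
\[
A=M|_C-Z, \qquad H^0(A)=H^0(\cI_Z(M)),
\]
and $|\cI_Z(M)|$ has no fixed component. There are finitely many possible $M$, so we may take $M$ to be constant on $\cW$. By Lemma~\ref{Lem:Basic}(3), uniformly for all half-fibers $F$,
\begin{equation}
\label{eq:ratio}
(L-M) \cdot F \geq N \cdot F \geq (y_0-o(1)) L \cdot F, \qquad M \cdot F \leq (x_0+o(1)) L \cdot F .
\end{equation}
Likewise, $M \cdot L \leq (x_0+o(1))\lambda$.

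If $Z=0$, then $M$ is admissible and $w=0$, contrary to \eqref{eq:counter}. So $Z \neq 0$, and $M$ is ample because $M^2 \geq \deg Z$. Since $K_C-A$ is base point free, $h^0(A+p)=h^0(A)$ for all $p \in C$. Thus $Z$ is Cayley-Bacharach. Put
\[
e=\phi(M), \qquad c=\alpha(M)-a, \qquad f=\deg Z-c=h^1(\cI_Z(M)).
\]
By Riemann-Roch, $b=\beta(M)+f$.

\smallskip
\emph{Step 3: We have $c<e$.} Suppose that $c \geq e$ along a subsequence. We claim that $f+w \leq 2 \cdot 10^4\Theta$, in the notation of Proposition~\ref{Prop:Speciality}. In case (1) of that proposition, both $f$ and $w$ are at most $\deg Z$. In case (2), the divisor $D$ does not contain $C$, because $D \cdot M<L \cdot M$. So $Z$ is a subdivisor of $D|_C$. As $D$ belongs to one of finitely many linear systems, each of dimension less than $100\Theta$, the claim follows.

Let $F$ be a half-fiber with $M \cdot F=e$, and let $k=\lfloor c/e \rfloor \geq c/(2e)$. The bundle $M'=M-kF$ has $\chi(M') \geq a \geq 3$ and $M' \cdot F>0$, so it is ample. By \eqref{eq:shift},
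\[
\alpha(M') \geq a, \qquad \beta(M')-b=k(L-M) \cdot F-f .
\]
If $k(L-M) \cdot F \geq f+w$, then $M'$ violates \eqref{eq:counter}. We conclude that
\begin{equation}
\label{eq:final}
\frac{(L-M) \cdot F}{M \cdot F} \leq 4 \cdot 10^4 \Big( \frac{c}{M^2}+\frac1e \Big).
\end{equation}

If $x_0=0$, the left side tends to infinity by \eqref{eq:ratio}, while the right side is bounded because $c \leq M^2$. If $x_0>0$, the left side is at least $1-o(1)$. In this case,
\[
(x_0^2+o(1))\lambda = 2a-2 \leq M^2 \leq (M \cdot L)^2/\lambda \leq (x_0^2+o(1))\lambda .
\]
Hence $c=o(M^2)$, and Lemma~\ref{Lem:Basic}(3) gives $e \geq (x_0-o(1))\phi$. So the right side of \eqref{eq:final} tends to zero. Either way we have a contradiction.

\smallskip
\emph{Step 4: The remaining cases.} Let $Y \leq Z$ be a minimal subdivisor that fails to impose independent conditions on $|M|$. It is Cayley-Bacharach, of degree at most $c+1 \leq e$. By Proposition~\ref{Prop:Minimal}, $c=e-1$, and we are in one of three cases.

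In case (1), $M-F$ is effective, so only finitely many pairs $(M,F)$ can occur. Also $L-F$ is ample, so $H^0(L) \to H^0(L|_F)$ is surjective. Thus $C \cap F$ is a general member of $\big| L|_F \big|$, a linear system of dimension $L \cdot F-1$. Since $0<e<L \cdot F$, the members that contain a divisor of $\big| M|_F \big|$ form a family of dimension $(e-1)+(L \cdot F-e-1)$. So this case does not occur for general $C$.

In case (2), $a=\alpha(M)-c=2$, which is excluded.

In case (3) with $e=4$, we have $\phi(B)=2$, $a=9-3=6$, and $w \leq \deg Z \leq M^2=16$. The bundle $H$ of Lemma~\ref{Lem:Fano} has $h^0(H)=6$, and
\[
\rho_H=\deg A-H \cdot L \geq \tfrac14 B \cdot L-16 \geq \tfrac12\phi-16 .
\]
For large $\phi$, it is admissible and violates \eqref{eq:counter}.

In case (3) with $e=2$, we have $c=1$ and $a=4$. If $D \sim D'$, then $Y$ is the base locus of the pencil $|D|$. Only finitely many such pencils can occur, and a general $C$ avoids their base points. So $D' \sim D+K$ and $M \sim 2D$. Since $c=1$, the scheme $Z$ lies in a fiber of $\psi_D$. A general $C$ avoids the preimages of the nodes of $\Sigma_D$, and all other fibers have length 2. Hence $\deg Z=2$, and the type of $\cW$ is exceptional. Finally, $L$ is very ample, so a general $C$ is not invariant under the covering involution of $\psi_D$. It therefore contains only finitely many fibers, and $w=0$. Thus $\cW$ is not a counterexample, and the proof is complete.
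\end{proof}

\end{document}
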